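\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\std}[1]{(\,0\;\;1_{#1}\,)}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of Nicholson's cancellation theorem]{A short proof of Nicholson's cancellation theorem for integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be a quotient of a finite group $G$ such that $\R G$ and $\R H$ have equally many simple factors $\HH$, and suppose that $K_1(\Z H)$ is represented by units. Nicholson proved that $\Z G$ has stably free cancellation if and only if $\Z H$ does. We deduce this by matrix operations from the classical theorem of Jacobinski, applied to the subring $\Z+\ker(\Z G\to\Z H)$ of $\Z G$. Together with a Euclidean algorithm, the same argument gives stably free cancellation whenever $\R G$ has at most one factor $\HH$.
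\end{abstract}

\maketitle

\section*{Introduction}

\textit{Stably free cancellation} (SFC) is the property of a ring $R$ that every module $M$ with $M\oplus R^k\cong R^{k+m}$ is isomorphic to $R^m$. This paper concerns the behaviour of SFC under the map $\Z G\to\Z H$ from the integral group ring of a finite group to that of a quotient.

Write $m_{\HH}(G)$ for the \textit{$\HH$-multiplicity} of $G$, which counts the simple factors of $\R G$ isomorphic to the quaternions $\HH$. The equality $m_{\HH}(G)=0$ is known as the \textit{Eichler condition}, and it implies SFC for $\Z G$ by a theorem of Jacobinski \cite{Ja68}. The basic groups which violate it are the \textit{binary polyhedral groups}, that is, the finite non-cyclic subgroups of $\HH^\times$. Swan \cite[Theorem I]{Sw83} found that exactly seven of these have an integral group ring with SFC, namely
\[\tag{$*$} Q_8,\ Q_{12},\ Q_{16},\ Q_{20},\ \widetilde{T},\ \widetilde{O},\ \widetilde{I}.\]

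Nicholson \cite{Ni21} proved a relative form of Jacobinski's theorem, and our aim is to give a simpler proof of it. Say that $K_1(R)$ is \textit{represented by units} if each of its elements is the class of a $1\times 1$ matrix.

\begin{thmx}[Nicholson] \label{thm:A}
Let $H$ be a quotient of a finite group $G$ with $m_{\HH}(G)=m_{\HH}(H)$, and assume that $K_1(\Z H)$ is represented by units. Then SFC holds for $\Z G$ if and only if it holds for $\Z H$.
\end{thmx}

The proof in \cite{Ni21} writes $\Z G$ as a fibre product of $\Z H$ and a second order over a finite ring, and applies Jacobinski's theorem to the second order. The main task is then to control the gluing. This is done by comparing a set of double cosets, which comes from Milnor patching, with a term of the Mayer--Vietoris sequence. The comparison rests on a further consequence of strong approximation, Swan's theorem on the units of finite quotients of orders \cite[Corollary 10.5]{Sw80}. The passage from $\Z G$ down to $\Z H$ is taken from Fr\"ohlich \cite{Fr75} and Swan \cite[Theorem A10]{Sw83}. The later generalisations \cite[Theorem 4.1]{Ni19} and \cite[Theorem 3.1]{Ni24}, and the criteria of Bley--Hofmann--Johnston \cite[Section 5]{BHJ24}, also go through fibre products.

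We instead apply Jacobinski's theorem to a subring of $\Z G$, so that there is nothing to glue. If $I=\ker(\Z G\to\Z H)$, then the equality $m_{\HH}(G)=m_{\HH}(H)$ says that the order $\Z+I$ satisfies the ordinary Eichler condition. A stably free $\Z G$ module is the kernel of a surjective matrix. When $\Z H$ has SFC, unit representation lets us choose this matrix with all its entries in $\Z+I$, and so its kernel is free. The converse is proved by lifting unimodular rows explicitly.

Thus Milnor patching, the Mayer--Vietoris sequence, Swan's theorem on units and the Fr\"ohlich--Swan theorem are all dispensed with. Besides Jacobinski's theorem, we quote only two elementary facts: Whitehead's lemma, and Bass's lemma that finite rings have stable range one. Some form of Jacobinski's theorem is unavoidable, since its SFC statement for group rings is the case $H=1$ of Theorem \ref{thm:A}.

In Section \ref{section:applications} we recover the other two main results of \cite{Ni21}.

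\begin{thmx}[Nicholson] \label{thm:B}
If $H$ is a binary polyhedral quotient of a finite group $G$ and $m_{\HH}(G)=m_{\HH}(H)$, then SFC holds for $\Z G$ if and only if it holds for $\Z H$.
\end{thmx}

\begin{thmx}[Nicholson] \label{thm:C}
The ring $\Z G$ has SFC for every finite group $G$ with $m_{\HH}(G)\le 1$.
\end{thmx}

Theorem \ref{thm:B} is deduced from Theorem \ref{thm:A} just as in \cite{Ni21}. For Theorem \ref{thm:C} there is a further saving. A Euclidean algorithm in $\HH$ replaces the classification of the binary polyhedral groups, Swan's list $(*)$ and all calculations of $K_1$. Finally, in Section \ref{section:criterion}, we weaken the hypothesis on $K_1$ in Theorem \ref{thm:A} to one which is also necessary.

The individual devices we use are not new. Passing to $\Z+I$, and correcting a right inverse so that it is defined over this ring, are standard in the study of relative unimodular rows; see Vaserstein \cite{Va71} and van der Kallen \cite{vdK83}. The idea of first normalising a unimodular element over a quotient ring occurs in the cancellation theorems of Hambleton--Kreck \cite{HK93} and Bak--Morimoto \cite{BM93}. Our contribution is the observation that these devices reduce Theorem \ref{thm:A} to Jacobinski's theorem.


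\section{Preliminaries} \label{section:preliminaries}

The groups $G$ and $H$ are always finite, and modules are finitely generated right modules. An \textit{order} is a $\Z$-order in a finite-dimensional semisimple $\Q$-algebra.

We regard a $k\times n$ matrix $A$ over a ring $R$ as a map $R^n\to R^k$ on columns, and call it \textit{unimodular} if it has a right inverse. In that case $\ker A\oplus R^k\cong R^n$. A row is unimodular exactly when its entries generate $R$ as a right ideal. We write $1_k$ for the identity matrix, $\oplus$ for the block diagonal sum of matrices, and $e_n$ for the row $(0,\dots,0,1)$ of length $n$. We begin with the usual translation of SFC into matrices.

\begin{lem} \label{lem:matrices}
\mbox{}
\begin{enumerate}[\normalfont(i)]
\item Let $A$ be a unimodular $k\times n$ matrix over a ring $R$, with $k \le n$. Then $\ker A\cong R^{n-k}$ if and only if $AX=\std{k}$ for some $X\in\GL_n(R)$.
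\item An order $R$ has SFC if and only if every unimodular row of length $n\ge 2$ over $R$ satisfies the equivalent conditions in \textup{(i)}.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Such an $X$ maps $R^{n-k}\oplus 0$ isomorphically onto $\ker A$. Conversely, take as the columns of $X$ a basis of $\ker A$ with $n-k$ elements, followed by the columns of a right inverse of $A$.

(ii) By cancelling one summand at a time, SFC amounts to the statement that $M\oplus R\cong R^n$ implies $M\cong R^{n-1}$ for all $n\ge1$. Up to isomorphism, these $M$ are the kernels of the unimodular rows of length $n$. If $n=1$, then $M$ is torsion-free of $\Z$-rank zero, so the statement is automatic.
\end{proof}

Let $E_n(R)\le\GL_n(R)$ be the subgroup generated by the elementary matrices. Right multiplication by an elementary matrix adds a right multiple of one entry of a row to another. If $R\to S$ is a surjection of rings, then $E_n(R)\to E_n(S)$ is surjective, because each generator lifts. The group $K_1(R)$ is the abelianisation of $\bigcup_n\GL_n(R)$, and we write $[X]$ for the class of $X$. The following is \cite[Lemma 3.1]{Mi71}.

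\begin{lem}[Whitehead] \label{lem:whitehead}
A matrix $X\in\GL_n(R)$ has $[X]=1$ if and only if $X\oplus 1_r\in E_{n+r}(R)$ for all sufficiently large $r$.
\end{lem}

Bass's lemma states that, if $R$ is a finite (or semilocal) ring, $a\in R$, and $\mathfrak b$ is a right ideal with $aR+\mathfrak b=R$, then $a+\mathfrak b$ contains a unit \cite[(20.9)]{La01}. We use it in the following well-known form.

\begin{lem} \label{lem:finite}
Let $v$ be a unimodular row of length $n\ge 2$ over a ring $R$. If some entry of $v$ is a unit, or if $R$ is finite, then $vE=e_n$ for some $E\in E_n(R)$.
\end{lem}

\begin{proof}
A unit entry can be used to give any other entry any value we wish. In at most two such steps we make the last entry $1$, and we then use it to clear the others. If $R$ is finite, we first make the first entry a unit by Bass's lemma, taking $\mathfrak b$ to be the right ideal generated by the remaining entries.
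\end{proof}

The only deep result needed for Theorems \ref{thm:A} and \ref{thm:C} is the stably free case of Jacobinski's cancellation theorem \cite[Theorem 4.1]{Ja68}; see also \cite[(51.24)]{CR87} and \cite[Section 3]{BHJ24}.

\begin{thm}[Jacobinski] \label{thm:jacobinski}
Let $\Lambda$ be an order such that no simple factor of $\Lambda\otimes_\Z\R$ is isomorphic to $\HH$. Then $\Lambda$ has SFC.
\end{thm}


\section{Proof of Theorem A} \label{section:proof}

If $I$ is a two-sided ideal of $\Z G$, then its real span $\R I$ is a two-sided ideal of $\R G$, and hence is the product of some of the simple factors of $\R G$.

\begin{prop} \label{prop:key}
Let $I$ be a two-sided ideal of $\Z G$ such that $\R I$ has no simple factor $\HH$. If $A$ is a unimodular $k\times n$ matrix over $\Z G$ with $A\equiv\std{k} \bmod I$, then $\ker A\cong(\Z G)^{n-k}$.
\end{prop}

\begin{proof}
The entries of $A$ lie in the subring $\Lambda=\Z+I$ of $\Z G$. Write $\Q I=\varepsilon\,\Q G$ for a central idempotent $\varepsilon$. Then $\Lambda$ is an order in the semisimple algebra $\Q(1-\varepsilon)\times\Q I$, whose first factor is $\Q$ or $0$. So $\Lambda\otimes_\Z\R$ has no factor $\HH$, and $\Lambda$ has SFC by Theorem \ref{thm:jacobinski}.

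Let $B$ be a right inverse of $A$ over $\Z G$, and let $C$ be the transpose of $\std{k}$. The entries of $1_k-AC$ lie in $I$, so
\[ B'=C+B(1_k-AC) \]
has entries in $\Lambda$, and $AB'=1_k$. Hence $A$ is unimodular over $\Lambda$, and by SFC its kernel on $\Lambda^n$ is isomorphic to $\Lambda^{n-k}$. Lemma \ref{lem:matrices}(i) gives $X\in\GL_n(\Lambda)\subseteq\GL_n(\Z G)$ with $AX=\std{k}$. The same lemma, applied over $\Z G$, completes the proof.
\end{proof}

For the rest of this section, let $H=G/N$, let $f\colon\Z G\to\Z H$ be the quotient map, and let $I=\ker f$. The next lemma needs no hypothesis on $G$ or $H$.

\begin{lem} \label{lem:lift}
Every unimodular row $v$ of length $n\ge 2$ over $\Z H$ is the image of a unimodular row over $\Z G$.
\end{lem}

\begin{proof}
Put $d=|N|$ and $\sigma=\sum_{g\in N}g$, so that $f(\sigma)=d$ and $I\sigma=0$. Applying Lemma \ref{lem:finite} to the finite ring $(\Z/d\Z)[H]$ and lifting elementary matrices, we find $E\in E_n(\Z G)$ with $vf(E)\equiv e_n \bmod d$. Hence $vf(E)=f(w)$ for a row over $\Z G$ of the form $w=e_n+\sigma(z_1,\dots,z_n)$.

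The right ideal generated by the entries of $w$ contains $1+\sigma z_n$. Since $f(w)$ is unimodular, it also contains $1+x$ for some $x\in I$. It therefore contains
\[ (1+\sigma z_n)-(1+x)\sigma z_n=1. \]
So $w$ is unimodular, and $wE^{-1}$ is the required lift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $\Z H$ has SFC, and let $v$ be a unimodular row of length $n\ge 2$ over $\Z G$. By Lemma \ref{lem:matrices}, there is $X\in\GL_n(\Z H)$ with $f(v)X=e_n$. Choose a unit $u$ of $\Z H$ with $[u]=[X]^{-1}$, and replace $X$ by $X\diag(u,1,\dots,1)$. We still have $f(v)X=e_n$, since the first entry of $e_n$ is zero, and now $[X]=1$.

By Lemma \ref{lem:whitehead}, some $X\oplus 1_r$ is a product of elementary matrices, and so equals $f(Y)$ for some $Y\in\GL_{n+r}(\Z G)$. The $(r+1)\times(n+r)$ matrix $A=(v\oplus 1_r)Y$ is unimodular, and
\[ f(A)=f(v)X\oplus 1_r=e_n\oplus 1_r=\std{r+1}. \]
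Since $\R G\cong\R H\times\R I$ and $m_{\HH}(G)=m_{\HH}(H)$, the algebra $\R I$ has no factor $\HH$. Proposition \ref{prop:key} now gives
\[ \ker v\cong\ker(v\oplus 1_r)\cong\ker A\cong(\Z G)^{n-1}. \]
Hence $\Z G$ has SFC by Lemma \ref{lem:matrices}.

Conversely, suppose that $\Z G$ has SFC, and let $v$ be a unimodular row of length $n\ge 2$ over $\Z H$. It has a unimodular lift $w$ by Lemma \ref{lem:lift}, and $wY=e_n$ for some $Y\in\GL_n(\Z G)$ by Lemma \ref{lem:matrices}. Then $vf(Y)=e_n$, and so $\Z H$ has SFC.
\end{proof}


\section{Binary polyhedral quotients and $\HH$-multiplicity one} \label{section:applications}

For Theorem \ref{thm:B} we follow \cite[Section 3]{Ni21} and quote the following from \cite[Theorems 7.15--7.18]{MOV83}.

\begin{lem}[Magurn--Oliver--Vaserstein] \label{lem:MOV}
Let $H$ be a generalised quaternion $2$-group, one of $\widetilde T,\widetilde O,\widetilde I$, or a group $Q_{4p}$ where $p$ is an odd prime and $\Q(\zeta_p)$ has odd class number. Then $K_1(\Z H)$ is represented by units.
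\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The last paragraph of Section \ref{section:proof} shows that SFC passes from $\Z G$ to $\Z H$ for every quotient $H$. If $H$ is binary polyhedral and $\Z H$ has SFC, then $H$ is in Swan's list $(*)$. Lemma \ref{lem:MOV} covers all seven groups, as $\Q(\zeta_3)$ and $\Q(\zeta_5)$ have class number one. So Theorem \ref{thm:A} applies.
\end{proof}

For Theorem \ref{thm:C} we use the fact that the ideal in Proposition \ref{prop:key} need not come from a quotient group. This allows us to work with the image of $\Z G$ in $\HH$. The next lemma is a variant of the classical division algorithm for integral quaternions. The algorithm can fail for the Lipschitz order, but it does not fail on unimodular rows; compare the semi-Euclidean rings of Sheydvasser \cite{Sh21}.

\begin{lem} \label{lem:euclid}
Let $\Gamma$ be a finite subgroup of $\HH^\times$ which spans $\HH$ over $\R$ and satisfies $\gamma+\overline\gamma\in\Z$ for all $\gamma\in\Gamma$. Let $S\subseteq\HH$ be the $\Z$-span of $\Gamma$. If $v$ is a unimodular row of length $n\ge 2$ over the ring $S$, then $vE=e_n$ for some $E\in E_n(S)$.
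\end{lem}

\begin{proof}
Each $\gamma\in\Gamma$ has $|\gamma|=1$ and $\overline\gamma=\gamma^{-1}$. So $S$ is closed under conjugation, and expanding $s\overline s$ shows that $|s|^2\in\Z$ for $s\in S$. We first find a ring $T$, with $S\subseteq T\subseteq\HH$, such that $|t|^2\in\Z$ for all $t\in T$ and every $x\in\HH\setminus T$ satisfies $|x-s|<1$ for some $s\in S$.

Take an $\R$-basis $\gamma_1,\dots,\gamma_4\in\Gamma$ of $\HH$, with Gram--Schmidt orthogonalisation $\gamma_1^*,\dots,\gamma_4^*$ (not normalised). Given $x\in\HH$, subtract suitable integer multiples of $\gamma_4,\gamma_3,\gamma_2,\gamma_1$ in turn. This gives $s\in S$ with $x-s=\sum_i c_i\gamma_i^*$ and $|c_i|\le\frac12$, so that
\[ |x-s|^2=\sum_{i=1}^4c_i^2\,|\gamma_i^*|^2\le 1. \]
If the basis can be chosen not to be orthogonal, then some $|\gamma_i^*|<1$, the inequality is strict, and we take $T=S$. Otherwise any two linearly independent elements of $\Gamma$ are orthogonal. Choose $\mathbf i,\mathbf j\in\Gamma$ with $1,\mathbf i,\mathbf j$ linearly independent. Then $1,\mathbf i,\mathbf j$ and $\mathbf k=\mathbf i\mathbf j$ form a standard quaternion basis, and $\Gamma=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$. For this basis, equality above forces every $c_i=\pm\frac12$. So we can take $T$ to be the Hurwitz order $S+\Z\cdot\frac12(1+\mathbf i+\mathbf j+\mathbf k)$.

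Now choose a row $(a_1,\dots,a_n)$ in the orbit $vE_n(S)$, and a non-zero entry $b$ of it, with the positive integer $|b|^2$ as small as possible. If $b^{-1}a_i\notin T$ for some $i$, then $a_i\ne b$ and $0<|b^{-1}a_i-s|<1$ for some $s\in S$. Replacing $a_i$ by $a_i-bs$ then contradicts minimality. Hence every $b^{-1}a_i$ lies in $T$. Writing $1=\sum_i a_iy_i$ with $y_i\in S$, we get $b^{-1}\in T$. So $|b|^2$ and $|b|^{-2}$ are both integers, which gives $|b|=1$ and $b^{-1}=\overline b\in S$. Thus $b$ is a unit of $S$, and Lemma \ref{lem:finite} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:jacobinski}, we may assume that $m_{\HH}(G)=1$. Let $\rho\colon\R G\to\HH$ be the projection onto the unique factor $\HH$. Such factors correspond to the irreducible complex characters of degree $2$ and Frobenius--Schur indicator $-1$, so $\chi(g)=\rho(g)+\overline{\rho(g)}$ is the only character of this kind. It therefore equals each of its Galois conjugates, and so takes values in $\Z$. Hence Lemma \ref{lem:euclid} applies to $\Gamma=\rho(G)$ and $S=\rho(\Z G)$.

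Let $I$ be the kernel of $\Z G\to S$. Then $\R I\subseteq\ker\rho$ has no factor $\HH$. If $v$ is a unimodular row of length $n\ge2$ over $\Z G$, then applying Lemma \ref{lem:euclid} to $\rho(v)$ and lifting elementary matrices gives $E\in E_n(\Z G)$ with $vE\equiv e_n \bmod I$. By Proposition \ref{prop:key}, we have $\ker v\cong\ker(vE)\cong(\Z G)^{n-1}$. So $\Z G$ has SFC by Lemma \ref{lem:matrices}.
\end{proof}


\section{A criterion for stably free cancellation} \label{section:criterion}

In Section \ref{section:proof}, unit representation served only to lift $X\oplus1_r$ to an invertible matrix over $\Z G$. Keeping track of this gives an exact criterion. Related criteria, phrased in terms of the units of a finite quotient ring, can be found in \cite[Section 2]{Ni21} and \cite[Section 5]{BHJ24}.

\begin{prop}
Let $H$ be a quotient of $G$ with $m_{\HH}(G)=m_{\HH}(H)$. Then $\Z G$ has SFC if and only if $\Z H$ has SFC and $K_1(\Z H)$ is generated by the images of $(\Z H)^\times$ and $K_1(\Z G)$.
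\end{prop}

\begin{proof}
Assume the two conditions on $\Z H$. In the proof of Theorem \ref{thm:A}, we can then choose $u$ so that the modified matrix $X$ satisfies $[X]=[f(W)]$ for an invertible matrix $W$ over $\Z G$. For large $r$, regard $W$ as an element of $\GL_{n+r}(\Z G)$. Then $(X\oplus1_r)f(W)^{-1}\in E_{n+r}(\Z H)$ by Lemma \ref{lem:whitehead}. So $X\oplus1_r$ again lifts to $\GL_{n+r}(\Z G)$, and the rest of that proof is unchanged.

Conversely, suppose that $\Z G$ has SFC. We have seen that $\Z H$ then has SFC. Let $X\in\GL_n(\Z H)$ with $n\ge2$. The last paragraph of Section \ref{section:proof}, applied to the row $e_nX$, gives $Y\in\GL_n(\Z G)$ such that
\[ Xf(Y)=\begin{pmatrix}X'&*\\0&1\end{pmatrix}. \]
The inverse of this matrix also has last row $e_n$, so $X'\in\GL_{n-1}(\Z H)$. Clearing the last column by elementary row operations gives $[X]=[X'][f(Y)]^{-1}$. By induction on $n$, the class $[X]$ is the product of the class of a unit and a class coming from $K_1(\Z G)$.
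\end{proof}

In particular, the hypothesis on $K_1(\Z H)$ can be omitted from Theorem \ref{thm:A} whenever $G\to H$ splits, since $K_1(\Z G)\to K_1(\Z H)$ is then surjective.


\end{document}
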